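# The permutation law of the extreme eigenvalues of large Fisher matrices, with application

Claude

*Autonomous unpublished manuscript*

**Abstract.** Split $N$ fixed points of $\mathbb R^p$ at random into two samples and form their Fisher matrix $F=S_2^{-1}S_1$. We find the limiting law of its largest eigenvalues when the split is the only source of randomness. The points must satisfy deterministic incoherence and regularity conditions. They follow no population model, and their leverages may be unequal, so Wachter's law need not hold. The largest root is the sum of a deterministic edge, an explicit linear statistic of the labels, and an asymptotically independent Tracy–Widom term. Its permutation law is therefore Tracy–Widom, Gaussian, or a convolution of the two, according to one heterogeneity parameter. Subtracting the linear statistic always restores the Tracy–Widom law. As an application, we obtain the phase transition threshold for low-rank signals in such noise.

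## 1. Introduction

Take $N=T+n$ observations $x_1,\dots,x_N\in\mathbb R^p$ and labels $d_i\in\{0,1\}$, of which $T$ equal one. The two sample covariance matrices are $S_1=T^{-1}\sum d_ix_ix_i^\top$ and $S_2=n^{-1}\sum(1-d_i)x_ix_i^\top$. The Fisher matrix $F=S_2^{-1}S_1$ has eigenvalues $n\theta_j/\{T(1-\theta_j)\}$, where $\theta_1\ge\dots\ge\theta_p$ solve
$$\det\sum_{i=1}^N(\theta-d_i)\,x_ix_i^\top=0.\tag{1.1}$$
Roy's test rejects equality of the two populations when $\theta_1$ is large.

For Gaussian data in proportional dimension, Wachter (1980) found the limiting distribution of the roots, and Johnstone (2008) proved that $\theta_1$ has Tracy–Widom fluctuations. Han, Pan and Zhang (2016) extended the latter result to linear images of vectors with independent coordinates. In the same model, Wang and Yao (2017) established the phase transition under low-rank alternatives and built a signal detector from it. Their paper is our starting point.

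Independent coordinates force all observations to have nearly the same leverage. This fails for data as simple as a scale mixture, and then both the edge and the detection threshold change. The standard remedy is to fix the pooled data and permute the labels. This gives an exact test, but says nothing about where its critical value lies or which signals it detects.

The usual proofs of edge universality do not apply to the permutation law, because they draw on the randomness of the data. This includes the results of Fan and Johnstone (2022) for weighted sample covariance matrices, Ding and Xie (2023) for elliptical data, and Bao and Xu (2022) and Chen and Lyu (2026) for dependent coordinates. Under permutation, at most $N$ random bits remain.

The closest earlier work concerns equal leverages, where (1.1) describes a random subset of a tight frame. Haikin, Zamir and Gavish (2017) observed Wachter's law there numerically. Kunisky (2023) proved it for incoherent frames and posed the behaviour of the largest eigenvalue as an open problem.

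Our main result, Theorem 4.1, allows unequal leverages. With $\xi_i$ the standardised labels, it states that
$$\theta_1=z_*+\frac1{N\nu}\sum_is_i\xi_i+\frac{\kappa^{1/3}}{\nu N^{2/3}}\,\lambda_1,\qquad \lambda_1\Longrightarrow \mathrm{TW}_1 .$$
The quantities $z_*,s_i,\nu,\kappa$ depend only on the pooled data and the sample sizes. The linear term dominates once the empirical variance of the $s_i$ is much larger than $N^{-1/3}$. Theorem 6.1 gives the corresponding detection threshold, which reduces to that of Wang and Yao for homogeneous noise.

The proof borrows several ideas.

- The deterministic weights are those of the coherent potential approximation (Soven, 1967).
- A random edge was used for sparse graphs by Huang, Landon and Yau (2020).
- Our concentration lemma combines exchangeable pairs (Chatterjee, 2007; Mackey et al., 2014) with recursive moment estimates (Lee and Schnelli, 2018).
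- The limit is identified by the loop equation criterion of Bourgade and Huang (2026).

The main new ingredient is an operator norm bound for entrywise products of resolvents. It supplies the cancellation that independent matrix entries usually provide.

Section 2 gives the model. Section 3 locates the largest root and Section 4 finds its law. Section 5 verifies the assumptions in examples, and Section 6 treats signal detection. Technical lemmas are in the Appendix.

## 2. Randomly split Fisher matrix and preliminary results

The real matrix $X=(x_1,\dots,x_N)$ is deterministic, and $d$ is uniform among the label vectors with $T$ ones. The letters $c,C$ denote positive constants, and $q=T/N\in[c,1-c]$. Put
$$\xi_i=\frac{d_i-q}{\sqrt{q(1-q)}},\qquad \gamma=\frac{1-2q}{\sqrt{q(1-q)}},\qquad\text{so that}\quad \sum_i\xi_i=0,\quad \xi_i^2=1+\gamma\xi_i .$$

We write $\circ$ for the entrywise product and $\|\cdot\|$ for the Euclidean or operator norm. An event holds with overwhelming probability (w.o.p.) if it fails with probability $O(N^{-k})$ for every $k$. We write $Y\prec Z$, or $Y=O_\prec(Z)$, if $|Y|\le N^\epsilon Z$ w.o.p. for every $\epsilon>0$, uniformly in all indices. Hoeffding's inequality for sampling without replacement gives, for deterministic $b$,
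$$\sum_ib_i\xi_i\prec\sqrt N\max_i|b_i|.\tag{2.1}$$

We compare the random coefficients in (1.1) with deterministic weights. Let $z_0\in\mathbb R$, and let $\Omega=\operatorname{diag}(\omega_i)$ be real with $X\Omega X^\top$ positive definite. Define
$$W=(X\Omega X^\top)^{-1},\quad M=X^\top WX,\quad m_i=M_{ii},\quad e_i(z)=\omega_i+d_i-z,\quad \tau_i(z)=\frac{e_i(z)}{1-m_ie_i(z)} .$$
Write $\tau_i(z_0)=\mathbb E\tau_i(z_0)+\sigma_i\xi_i$, and set
$$v_i(z)=\tau_i(z)/\sigma_i,\qquad V=\operatorname{diag}(v_i),\qquad A_{ij}=\sqrt{\sigma_i\sigma_j}\,M_{ij}\mathbf 1_{i\ne j},\qquad \mathcal S=A\circ A .$$

Fix a sequence $\mu=N^{-1/2+o(1)}$ with $\mu\ge N^{-1/2}$. Throughout, we assume that there are deterministic $z_0$, $\omega$ and $s\in\mathbb R^N$, with $N^{-1}\sum s_i^2=1$ and $D=\operatorname{diag}(s_i)$, such that the following hold.

- **(a) Regularity.** The numbers $|z_0|$, $|\omega_i|$, $s_i$, $\|M\|$ are at most $C$. The numbers $m_i$, $s_i$, $1-m_i(\omega_i+1-z_0)$ are at least $c$.
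- **(b) Edge equations.** $|\mathbb E\tau_i(z_0)|\le\mu$ and $|(\mathcal Ss)_i-s_i|\le\mu$ for all $i$.
- **(c) Incoherence.** The off-diagonal entries of $A$, $ADA$ and $ADADA$ are at most $\mu$ in modulus.
- **(d) Spectral gap.** The second largest eigenvalue of $\mathcal S$ is at most $1-c$.

These conditions, like the roots, are unchanged by an invertible linear transformation of the data.

**Remark 2.1.** Condition (b) serves to define $(z_0,\omega,s)$. A solution can be sought by a convex program in the spirit of Lehner (1999). With $K_i=(z-1+q)x_ix_i^\top+\sum_{j\ne i}\omega_jx_jx_j^\top$, minimise $z$ subject to positive definiteness of all $K_i$ and
$$\omega_i+q(1-q)\,x_i^\top K_i^{-1}x_i\le z-q\qquad(1\le i\le N).$$
Suppose the minimum is attained at a regular point where $\mathcal S$ is irreducible. The Lagrange multipliers satisfy $\pi_j=q(1-q)\sum_{i\ne j}\pi_i(x_i^\top K_i^{-1}x_j)^2$, so all are positive and all constraints are equalities. By the Sherman–Morrison formula, these relations say that $\mathbb E\tau_i=0$ and $\mathcal Ss=s$, with $s_i\propto\sigma_i\pi_i$.

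Put $\nu_i=-v_i'(z_0)=\sigma_i^{-1}\{1-m_ie_i(z_0)\}^{-2}$ and $\kappa_i=(ADADA)_{ii}+\gamma s_i^2$. The centring and scaling are given by
$$\nu=\frac1N\sum_is_i\mathbb E\nu_i,\qquad \kappa=\frac1N\sum_is_i\kappa_i,\qquad \hat z=z_0+\frac1{N\nu}\sum_is_iv_i(z_0),\qquad \delta_N=\frac{\kappa^{1/3}}{\nu N^{2/3}} .$$
Let $z_*=\mathbb E\hat z$. Then $\hat z-z_*=(N\nu)^{-1}\sum s_i\xi_i$.

**Proposition 2.1.** *We have $c\le\nu,\kappa\le C$, and $\hat z-z_0\prec N^{-1/2}$.*

*Proof.* Only the lower bound on $\kappa$ is not immediate from (a), (b) and (2.1). Put $b_i=m_i\sigma_i$. The matrix $\bar A=A+\operatorname{diag}(b_i)$ is nonnegative definite. If $h$ is the $i$th column of $DA$, then $(\bar Ah)_i=(\mathcal Ss)_i$. The Cauchy–Schwarz inequality for $\bar A$ gives
$$(ADADA)_{ii}=h^\top\bar Ah-\sum_jb_jh_j^2\ge\frac{(\mathcal Ss)_i^2}{b_i}-\sum_j\mathcal S_{ij}s_j^2b_j .$$
Multiplying by $s_i$ and summing, we get
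$$\kappa\ge \frac1N\sum_is_i^3\,\frac{1+\gamma b_i-b_i^2}{b_i}-C\mu .$$
The numerator is the product of the two possible values of $1+b_i\xi_i=\{1-m_ie_i(z_0)\}^{-1}+O(\mu)$. Both values are bounded below. ∎

We next move the comparison point slightly outside the edge. Fix $0<a\le10^{-3}$ and put
$$L=N^a,\qquad u=L^4N^{-1/3},\qquad\varepsilon=N^{-1/20},\qquad R(z)=\Big(\sum_i(z-d_i)x_ix_i^\top\Big)^{-1}.$$

**Proposition 2.2.** *There are a deterministic symmetric $\check A$ with zero diagonal, a deterministic vector $\check s$, and functions $\check v_i(z)$ of $d_i$, bounded and analytic in a fixed disc around $z_0$, with the following properties. Here $\check D,\check V,\check{\mathcal S}$ are formed as above, and $G=(I-\check A\check V)^{-1}\check A$.*

*(i) The quantities $\|\check A-A\|$, $\check s_i-s_i$ and $\check v_i-v_i$ are $O(u)$. Also $\check v_i(z_0)=\xi_i+O(\mu)$, and the off-diagonal entries of $\check A$ and $\check A\check D\check A$ are $O(\mu)$.*

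*(ii) The vector $r=\check s-\check{\mathcal S}\check s$ satisfies $r_i=2u\kappa_i+O(\mu)$.*

*(iii) For $|z-\hat z|\le N^{-1/2}$,*
$$\frac1N\sum_i(\check{\mathcal S}\check s)_i\check v_i(z)=\kappa u^2-\nu(z-\hat z)+O_\prec(uN^{-1/2}).$$

*(iv) For a diagonal $Y$ with $Y$ and $Y^{-1}$ bounded,*
$$X^\top RX=\operatorname{diag}\Big(\frac{m_i}{1-m_ie_i}+O(u)\Big)+YGY,$$
$$\sum_j\frac1{\theta_j-z}=-\sum_i\frac{m_i}{1-m_ie_i}+\sum_i\check v_i'\,(G_{ii}-us_i)+O(Nu^2).$$

*(v) If $z$ is real and $I-w\check A\check V(z)$ is invertible for all $w\in[0,1]$, then $\theta_1<z$.*

*Proof.* Let $Z$ have diagonal part $Z_0$ and off-diagonal part $Z^\circ$. For diagonal $E$, put $Y=(I-Z_0E)^{-1}$ and $E^\sharp=EY$. Then
$$I-ZE=(I-Z^\circ E^\sharp)Y^{-1},\qquad (I-ZE)^{-1}Z=Z_0Y+Y(I-Z^\circ E^\sharp)^{-1}Z^\circ Y.\tag{2.2}$$
We call the map $(Z,E)\mapsto(Z^\circ,E^\sharp)$ *removing the diagonal*.

With $E=\operatorname{diag}(e_i)$, we have $\det R^{-1}=\det(I-ME)/\det W$ and $X^\top RX=(I-ME)^{-1}M$. Removing the diagonal from $(M,E)$ and rescaling by the $\sigma_i$ gives $(A,V)$. Next put
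$$J=(I+uAD)^{-1},\qquad A_u=JA,\qquad V_u=V+uD,$$
so that $A_u$ is symmetric and $I-A_uV_u=J(I-AV)$. Remove the diagonal from $(A_u,V_u)$. With $\Upsilon=I-u\gamma D$, define
$$\check A=\Upsilon^{1/2}A_u^\circ\Upsilon^{1/2},\qquad\check V=\Upsilon^{-1}V_u^\sharp,\qquad\check s=\Upsilon^{-1}s .$$

Write $\alpha_i=(ADADA)_{ii}$. Since $u^2\le\mu$,
$$\|A_u^\circ-A+u(ADA)^\circ\|\le Cu^2,\qquad (A_u)_{ii}=-us_i+u^2\alpha_i+O(u\mu).$$
By (b) and (c), $A_u^\circ DA_u^\circ$ has diagonal entries $s_i-2u\alpha_i+O(\mu)$ and off-diagonal entries $O(\mu)$. Moreover,
$$\begin{aligned}(V_u^\sharp)_{ii}&=v_i+us_i(1-v_i^2)+u^2(\alpha_iv_i^2+s_i^2v_i^3-2s_i^2v_i)+O(u\mu)\\&=v_i-u\gamma s_i\xi_i+u^2\kappa_i+u^2b_i\xi_i+O(u\mu+u|z-z_0|),\end{aligned}$$
with bounded deterministic $b_i$. This proves (i) and (ii).

Part (iii) follows from the last expansion, (2.1), and the relation $N^{-1}\sum s_iv_i(z)=-\nu(z-\hat z)+O_\prec(N^{-1})$. Part (iv) follows by applying (2.2) twice and taking the logarithmic derivative of the determinant.

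For (v), apply the inverse transformations to $w\check V$. This gives $v_i^w=wv_i+O(u)$. Since $1+m_i\sigma_iv_i^w\ge c$, it also gives a continuous path $e_i^w=\sigma_iv_i^w/(1+m_i\sigma_iv_i^w)$. By (2.2), $X(\Omega-E^w)X^\top$ is invertible along the path. It is positive definite at $w=0$, because $\|E^0\|=O(u)$ and $\|M\|\le C$. Hence it is positive definite at $w=1$, where it equals $R(z)^{-1}$. ∎

## 3. Location of the extreme eigenvalues

**Theorem 3.1.** *Under (a)–(d), for every $\epsilon>0$ we have $\theta_1\le\hat z+N^{-2/3+\epsilon}$ w.o.p.*

In the proofs of Sections 3 and 4 and in the Appendix, we work with the objects of Proposition 2.2 and **drop the checks**. We also replace $\hat z$ by its projection onto $[z_0-N^{-1/4},z_0+N^{-1/4}]$, which w.o.p. changes nothing.

Let $B=(ADA)^\circ$. Enlarge the index set by copies $1',\dots,N'$, and extend $A$ symmetrically by $A_{i'l}=B_{il}$. For Section 6 we allow boundedly many further indices, whose rows are deterministic vectors of norm $O(1)$ with entries $O(\mu)$. Entries between two new indices are zero.

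The indices $x,y$ range over the enlarged set, and $i,j,k,l$ over $\{1,\dots,N\}$. Matrix products and norms refer to the original $N\times N$ block. With $A_x=(A_{lx})_l$, define
$$G_{xy}(w,z)=A_{xy}+\Gamma_{xy},\qquad \Gamma_{xy}=wA_x^\top V(I-wAV)^{-1}A_y,$$
and put $G_x=(G_{lx})_l$ and $\bar g=N^{-1}\sum_is_iG_{ii}$. Write $\partial_l=\partial/\partial v_l$ and $\dot G=\partial G/\partial w$. Then
$$\Gamma_{xy}=w\sum_lA_{xl}v_lG_{ly},\qquad\partial_lG_{xy}=wG_{xl}G_{ly},\qquad\dot G_{xy}=\sum_lv_lG_{xl}G_{ly}.\tag{3.1}$$
The pair $(A^\bullet,i^\bullet)$ stands for either $(A,i)$ or $(B,i')$.

Put $r^w=s-w^2\mathcal Ss=(1-w^2)s+w^2r$. Inserting $ADA=\operatorname{diag}(\mathcal Ss)+B$ and (3.1) into $G_x^\top DG_x$ and $\operatorname{tr}DG$ gives two exact identities:
$$\sum_ir_i^wG_{ix}^2=A_x^\top DA_x+w\sum_lv_lG_{lx}\{2(ADA_x)_l+\Gamma_{l'x}\}+w^2\sum_l(\mathcal Ss)_l(v_l^2-1)G_{lx}^2,\tag{3.2}$$
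$$\sum_ir_i^wG_{ii}=w\sum_l(\mathcal Ss)_lv_l+w\sum_lv_lG_{l'l}+w^2\sum_l(\mathcal Ss)_l(v_l^2-1)G_{ll}.\tag{3.3}$$
For $|z-\hat z|\le N^{-1/2}$, we have $v_l=\xi_l+O_\prec(N^{-1/2})$ and $v_l^2-1=\gamma\xi_l+O_\prec(N^{-1/2})$.

Finally, $f^{ij}$ denotes the value of $f$ after exchanging $d_i$ and $d_j$. We write $\Delta f=f-f^{ij}$ and $\sum'=N^{-1}\sum_{i,j}$.

*Proof of Theorem 3.1.* We fix $z=z_1:=\hat z+\kappa u^2/\nu$ and increase $w$ from $0$ to $1$. Step 1 introduces a provisional bound on $\dot G$, Steps 2–4 improve it, and Step 5 concludes by continuity.

**Step 1: a cutoff.** Put $t=(1-w+u)^{-1}$, $\Psi=\sqrt{t/N}$ and $\Lambda=\Lambda(w)=L\Psi$. Then
$$N\Lambda^2=L^2t,\qquad t\Psi\le L^{-6},\qquad \max_i|r_i^w|\le C/t .$$
Restrict $w$ to the grid $N^{-6}\mathbb Z\cap[0,1]$. With $r_0=\lceil20/a\rceil$, set
$$\mathcal N_w=\sum_{w'\le w}\sum_{x,y}Z_{xy}(w')^{2r_0},\qquad Z_{xy}=\frac{\dot G_{xy}}{t\Lambda}.$$
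We put $\mathcal N_w=\infty$ if one of the inverses does not exist. The sum has at most $L^{r_0/2}$ terms.

If all entries of $G(w')$ are at most one, the Neumann series shows that $G$ exists within distance $c/N$ of $w'$, with second derivatives $O(N^2)$. Induction along the grid and integration of $\dot G$ then give, on $\{\mathcal N_w\le C_0\}$,
$$|\dot G_{xy}|\le Ct\Lambda,\qquad|G_{xy}|\le C\Lambda\qquad\text{throughout }[0,w].\tag{3.4}$$

Until Step 5, every estimate written with $\prec$ is asserted on $\{\mathcal N_w\le C_0\}$, for each fixed $C_0$ and uniformly in $w$. That is, its left side is multiplied by the indicator of this event. Since $\mathcal N_w$ increases with $w$, estimates at earlier grid points remain available.

**Step 2: entrywise products.** Let $\Lambda_1=L^3\Lambda$, $P_k=A^\bullet\circ\Gamma^{\circ k}$ and $Q_k=P_{k-1}\circ\dot G$, with $P_0=A^\bullet$. We prove by induction that
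$$\|Q_k\|\prec t\Lambda_1^k,\qquad\|P_k\|\prec\Lambda_1^k\qquad(k=1,2,3).\tag{3.5}$$

By (3.1), $Q_k=\sum_lv_lf_l$ with $f_l=P_{k-1}\circ(G_lG_l^\top)$. Lemma A.1, the binomial formula and the induction hypothesis give
$$\|f_l\|\prec\Lambda^2\Lambda_1^{k-1},\qquad\|\Delta f_l\|\prec\Lambda^3\Lambda_1^{k-1},\qquad\|\Delta Q_k\|\prec t\Lambda^2\Lambda_1^{k-1}.$$
Lemma A.2(ii) yields $\|Q_k\|\prec LN\Lambda^3\Lambda_1^{k-1}=t\Lambda_1^k$. Between grid points, $Q_k$ changes by $O(N^{-3})$. Integrating $\dot P_k=kQ_k$ from $P_k(0)=0$ proves (3.5).

In particular, condition (H) of the Appendix holds, so Lemma A.4 is available.

**Step 3: columns and trace.** We show that
$$\|G_x\|^2\prec t,\qquad\bar g\prec\Psi.\tag{3.6}$$
Let $\varrho=1-w^2+w^2N^{-1}\sum r_is_i$. By Propositions 2.1 and 2.2(ii), $\varrho\asymp1/t$.

Let $Q$ be the left side of (3.2). Its own expression gives $\Delta Q\prec N\Lambda^3/t$. Apply Lemma A.2(ii) to the right side, with $\Theta=N\Lambda^2$. This gives
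$$Q\prec1+L^4t\Psi+(L^5t\Psi)^{1/2}\prec1 .$$
By (A.5) with $b=r/u$, we have $Q=\varrho\sum s_iG_{ix}^2+O_\prec(1)$. This proves the first bound.

Now let $Q$ be $N^{-1}$ times the left side of (3.3), so that $\Delta Q\prec\Lambda^2/t$. Proposition 2.2(iii) and Lemma A.2(ii), with $\Theta=\Lambda$, give
$$Q\prec uN^{-1/2}+L\Lambda^2+(\Lambda^3/t)^{1/2}\prec\Psi/t .$$
By (A.6), $Q=\varrho\bar g+O_\prec(u\Psi)$. This proves the second bound.

**Step 4: the improved bound.** From (3.6), (A.8) and (A.7),
$$\sum_lG_{lx}^4\prec t^2/N,\qquad\sum_lG_{ll}^2\prec Lt.\tag{3.7}$$

Take $Q=\dot G_{xy}$ and $f_i=G_{xi}G_{iy}$, so that $Q=\sum\xi_if_i+O_\prec(t\Psi)$. With the notation of Lemma A.1 and $U=U_x+U_y$,
$$|f_i^{ij}|\le CU^2,\qquad|\Delta f_i|\le CU^2U_i,\qquad|\Delta Q|\le Ct\Lambda U .$$
By (3.6), (3.7) and Lemma A.1,
$$\textstyle\sum'U^4\prec t^2/N,\qquad\sum'U^2\prec t,\qquad\sum'U_i^2\prec Lt,\qquad\sum'|\Delta\mathcal N_w|^2\prec Lt .$$
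The Cauchy–Schwarz inequality verifies the hypotheses of Lemma A.2(i) with $\mathsf X=L^{1/2}t\Psi$. Hence $Z_{xy}(w)\prec L^{-1/2}$.

**Step 5: continuity.** At $w=0$, (2.1) gives $\max|Z_{xy}|\le L^{-1/3}$ w.o.p. Suppose this bound holds up to some grid point. By Step 1, it holds with an extra factor $2$ at the next point $w$. Thus $\mathcal N_w\le L^{r_0/2}(2L^{-1/3})^{2r_0}\le1$.

By Step 4, the event that $\mathcal N_w\le1$ and $\max|Z_{xy}(w)|>L^{-1/3}$ has probability $O(N^{-k})$ for every $k$, uniformly in $w$. A union bound gives $\mathcal N_1\le1$ w.o.p. Therefore (3.4)–(3.6) hold without the cutoff.

Proposition 2.2(v) now gives $\theta_1<z_1\le\hat z+CL^8N^{-2/3}$ w.o.p. Since $a$ can be arbitrarily small, the theorem follows. ∎

## 4. Limit theorem for the extreme eigenvalues

With the original vector $s$ and its mean $\bar s$, define
$$\lambda_j=\frac{\theta_j-\hat z}{\delta_N},\qquad\rho_N=\frac{N^{1/6}}{\kappa^{1/3}}\Big\{\frac1N\sum_i(s_i-\bar s)^2\Big\}^{1/2}.$$

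**Theorem 4.1.** *Assume (a)–(d).*

*(i) For each fixed $k$, $(\lambda_1,\dots,\lambda_k)$ converges in distribution to the $k$ largest points of the $\mathrm{Airy}_1$ process. In particular, $\lambda_1\Rightarrow\mathrm{TW}_1$.*

*(ii) Let $Z$ be standard normal and independent of $\mathrm{TW}_1$. Then*
$$\frac{\theta_1-z_*}{\delta_N}\Rightarrow\mathrm{TW}_1+\rho Z\quad\text{if }\rho_N\to\rho<\infty,\qquad\qquad\frac{\theta_1-z_*}{\rho_N\delta_N}\Rightarrow Z\quad\text{if }\rho_N\to\infty .$$

We use the following case of the edge convergence criterion of Bourgade and Huang (2026, Section 1.1). Write $f[\zeta,\tilde\zeta]=\{f(\zeta)-f(\tilde\zeta)\}/(\zeta-\tilde\zeta)$, extended analytically to $\zeta=\tilde\zeta$.

*Let $\phi_N(\zeta)=b_N+\sum_j(\lambda_j-\zeta)^{-1}$, with $b_N$ and the $\lambda_j$ real and random, have finite moments of all orders. Suppose that for every $k\ge0$, locally uniformly in $\zeta,\zeta_1,\dots,\zeta_k\in\mathbb C\setminus\mathbb R$,*
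$$\mathbb E\Big[\{\phi_N(\zeta)^2-\zeta+\phi_N'(\zeta)\}\prod_{j}\phi_N(\zeta_j)+2\sum_j\partial_{\zeta_j}\phi_N[\zeta,\zeta_j]\prod_{l\ne j}\phi_N(\zeta_l)\Big]\to0.\tag{4.1}$$
*Then $\sum_j\delta_{\lambda_j}$ converges in distribution to the $\mathrm{Airy}_1$ process in the vague topology.*

*Proof of Theorem 4.1.* We take $b_N=\delta_N\sum_im_i/\{1-m_ie_i(\hat z)\}$. Note that $\phi_N$ does not depend on $a$.

**Step 1: complex spectral parameters.** Let $w=1$ and $z=\hat z+\delta_N\zeta$, where $\zeta$ lies in
$$\mathbb D=\{|\zeta|\le L^9,\ |\Im\zeta|\ge L^{-1}\}.$$
Since $\|X^\top RX\|\le|\Im z|^{-1}$, Proposition 2.2(iv) gives $\|G(z)\|\le CLN^{2/3}$. With $\eta=V(z)-V(z_1)$,
$$G_{xy}(z)-G_{xy}(z_1)=G_x(z_1)^\top\{\eta+\eta G(z)\eta\}G_y(z_1).$$
The middle matrix has norm at most $CL^{19}N^{-2/3}$.

Schur's inequality states that entrywise multiplication by $(b_i^\top\tilde b_j)_{ij}$ has norm at most $\max\|b_i\|\max\|\tilde b_j\|$. By (3.6), the difference above therefore has multiplier norm, and entries, of size $O_\prec(\Lambda)$, where from now on $\Lambda=L^{15}N^{-1/3}$. Together with (3.5), this proves (H) on $\mathbb D$.

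Write $\approx$ for equality up to $O_\prec(L^C\varepsilon)$, with $C$ independent of $a$. All the estimates hold when the constants defining $\mathbb D$ are relaxed by fixed factors. All functions involved have deterministic polynomial bounds. Hence relations $\approx$ may be differentiated by Cauchy's formula, and may be used inside expectations.

**Step 2: reduction to one scalar function.** Put $K=(\kappa N)^{1/3}=N\nu\delta_N$ and
$$\mathsf G=KG,\qquad g=K\bar g,\qquad f_i=\mathsf G_{i'i}+\gamma(\mathcal Ss)_i\mathsf G_{ii}.$$
A tilde denotes evaluation at $\tilde\zeta$.

We have $v_i'(z)=-\nu_i+O_\prec(u)$, and $\nu_i=\mathbb E\nu_i+b_i\xi_i$ with bounded deterministic $b_i$. By Lemma A.2(ii), the averages over $i$ of $b_i\xi_i\mathsf G_{ii}$ and of $b_i\xi_i\mathsf G_{xi}\tilde{\mathsf G}_{iy}$ are $\approx0$. Proposition 2.2(iv) and (A.6) thus give
$$\phi_N\approx\phi:=Ku-g.\tag{4.2}$$
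In the same way, the identity $G_{xy}-\tilde G_{xy}=G_x^\top(V-\tilde V)\tilde G_y$ and (A.5) give
$$\mathsf G_{xy}[\zeta,\tilde\zeta]\approx-\frac1{N\nu}\sum_l\nu_l\mathsf G_{xl}\tilde{\mathsf G}_{ly}\approx-\frac1N\sum_ls_l\mathsf G_{xl}\tilde{\mathsf G}_{ly}.\tag{4.3}$$

Since $N^{-1}\{s^\top(A\circ B)s+\gamma\sum s_i^3\}=\kappa+O(u)$, formulas (A.6), (A.7) and (4.3) yield
$$\frac1N\sum_is_if_i\approx\kappa g,\qquad\frac1N\sum_if_i\tilde{\mathsf G}_{ii}\approx\kappa\{g\tilde g-2g[\zeta,\tilde\zeta]\}.\tag{4.4}$$
Finally, multiply (3.3) by $K^2/N$. By Proposition 2.2(ii)–(iii) and (A.6),
$$\frac KN\sum_i\xi_if_i\approx\kappa\{\zeta-(Ku)^2+2Kug\}.\tag{4.5}$$

**Step 3: the loop equations.** Let $\mathcal D_i$ be the derivation defined before Lemma A.3. By (A.5) and (4.3),
$$K\mathcal D_i\mathsf G_{xy}\approx\mathsf G_{xi}\mathsf G_{iy}+s_i\mathsf G_{xy}',\qquad K\mathcal D_i\phi\approx\mathsf G_{ii}'-s_ig' .$$
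Combining these with (4.4) and its derivatives gives
$$\frac KN\sum_i\mathcal D_if_i\approx\kappa(g^2+\phi'),\qquad\frac KN\sum_if_i\,\mathcal D_i\tilde\phi\approx2\kappa\,\partial_{\tilde\zeta}\phi[\zeta,\tilde\zeta].$$

Multiply (4.5) by $\prod_j\phi(\zeta_j)$, take expectations, and replace $\xi_i$ by $\mathcal D_i$ using Lemma A.3(ii). The replacement costs $O_\prec(L^CKN^{-1/2})$. Now use $g^2-2Kug+(Ku)^2=\phi^2$ and (4.2). It follows that the left side of (4.1) is $O(L^{C_k}\varepsilon)$, uniformly on $\mathbb D$. Choosing $a$ small, depending on $k$, proves (4.1).

**Step 4: tightness of $\lambda_1$.** We follow the moment argument of Bourgade, Mody and Pain (2022). Take $\zeta=y+\mathrm i$ with $1\le y\le L^9/2$, and put $P=\phi_N(\zeta)^2-\zeta$. For $\tilde\zeta\in\{\zeta,\bar\zeta\}$, both $|\phi_N'|$ and $|\partial_{\tilde\zeta}\phi_N[\zeta,\tilde\zeta]|$ are at most $\Im\phi_N$. For small $a$, Step 3 applied to the polynomial $P\bar P^2$ gives
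$$\mathbb E|P|^4\le1+C\,\mathbb E\big[\Im\phi_N\,(|P|^3+|\phi_N||P|^2)\big].$$

The factorisation $P=(\phi_N-\sqrt\zeta)(\phi_N+\sqrt\zeta)$ shows that
$$\Im\phi_N\le y^{-1/2}+\min(|P|^{1/2},|P|y^{-1/2}),\qquad|\phi_N|\le2y^{1/2}+|P|^{1/2}.$$
Thus $\mathbb E|P|^4\le C+C\,\mathbb E|P|^{7/2}$. Hence $\mathbb E|P|^4\le C$ and $\mathbb E(\Im\phi_N)^4\le Cy^{-2}$.

A point in $[y,y+1]$ forces $\Im\phi_N\ge1/2$. Summing over $y$ and using $\lambda_1\le CL^8$ w.o.p., we get $\mathbb P(\lambda_1\ge y_0)\le C/y_0+o(1)$. Together with vague convergence, this proves (i).

**Step 5: the linear statistic.** The case $\rho_N\to0$ of (ii) follows from (i). Otherwise put
$$Z_N=\frac{\hat z-z_*}{\rho_N\delta_N}=\sum_ib_i\xi_i,$$
using the untruncated $\hat z$, where $\sum b_i=0$, $\sum b_i^2=1$ and $\max|b_i|\to0$. The central limit theorem for simple random sampling (Hájek, 1960) gives $Z_N\Rightarrow Z$.

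Let $\psi\ge1$ be bounded and Lipschitz. Then $\sum'|\Delta\psi(Z_N)|\le C\sqrt N$. By Lemma A.3(ii), Step 3 also holds under the probability measure with density proportional to $\psi(Z_N)$. This density is bounded, so Step 4 carries over, and $\lambda_1\Rightarrow\mathrm{TW}_1$ under every such measure. Hence $Z_N$ and $\lambda_1$ are asymptotically independent, which proves (ii). ∎

## 5. Illustrations

From here until the Appendix, $A,V,s,D$ again denote the original objects.

### 5.1. Equal leverages

Let $P=X^\top(XX^\top)^{-1}X$ and $\mathsf p=p/N\in[c,1-q-c]$. Suppose that $\max|P_{ij}-\mathsf p\mathbf 1_{i=j}|\le N^{-1/2+o(1)}$. Suppose also that the second eigenvalue of $(P_{ij}^2\mathbf 1_{i\ne j})$ is at most $(1-c)\mathsf p(1-\mathsf p)$. Write $\mathsf p=\sin^2(\alpha/2)$ and $q=\sin^2(\beta/2)$, and take
$$z_0=\sin^2\frac{\alpha+\beta}2,\qquad\omega_i=\frac12\sin(\alpha+\beta)\tan\frac\alpha2,\qquad s_i=1 .$$

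Substitution shows that $A$ is within $O(\mu)$ in norm of $(P-\mathsf pI)/\sqrt{\mathsf p(1-\mathsf p)}$. Conditions (a)–(d) then follow from $P^2=P$. Since the $P_{ii}$ average exactly to $\mathsf p$,
$$\hat z=z_0+O(\mu^2),\qquad\rho_N=0,\qquad\delta_N^3\sim\frac{\sin^4(\alpha+\beta)}{4N^2\sin\alpha\sin\beta}.$$
These are the constants found by Johnstone (2008) for Gaussian data.

### 5.2. Observations with unequal scales

Let $x_i=\sqrt{h_i}\,\Sigma^{1/2}y_i$, where $p\asymp N$, $\Sigma$ is any positive definite matrix, and the $h_i\in[c,C]$ are deterministic. Let the $y_i$ be i.i.d. and isotropic, and assume that for all $k,\epsilon$ and all matrices $Z$,
$$\mathbb E|y^\top Zy-\operatorname{tr}Z|^k\le C_{k,\epsilon}(N^\epsilon\|Z\|_{\rm HS})^k,\qquad\lambda_{\min}\Big(\sum_{i\le N-4}y_iy_i^\top\Big)\ge cN\ \text{ w.o.p.}\tag{5.1}$$
For $p/N\le1-c$, this holds for independent coordinates with bounded moments (Bloemendal et al., 2014) and for log-concave vectors (Bao and Xu, 2022). Put
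$$\ell_z(g)=1-\frac q{1-(1-z)g}-\frac{1-q}{1+zg}.$$

**Proposition 5.1.** *Suppose that $z_0\in(0,1)$ and $g\in[c,C]$ solve*
$$\sum_i\ell_{z_0}(h_ig)=p,\qquad\frac{\partial}{\partial g}\sum_i\ell_{z_0}(h_ig)=0,$$
*and that $g_i=h_ig$ satisfies $(1-z_0)g_i\le1-c$ and $\ell_i:=\ell_{z_0}(g_i)\ge c$. Then, with probability tending to one, the data satisfy (a)–(d) with*
$$\omega_i=\frac{\ell_i}{g_i(1-\ell_i)},\qquad s_i\propto\hat s_i:=\frac{\sqrt{q(1-q)}\,g_i}{(1+z_0g_i)\{1-(1-z_0)g_i\}} .$$

Suppose $c\le p/N\le1-q-c$. By the implicit function theorem, the hypotheses hold whenever $\max h_i/\min h_i$ is below some constant greater than one. Since $\hat s_i$ is an increasing bi-Lipschitz function of $h_i$, we have $\rho_N^2\asymp N^{1/3}\operatorname{Var}(h)$. Any fixed spread of the scales in this range therefore makes the permutation law Gaussian.

*Proof.* We may take $\Sigma=I$. Consider deterministic complex weights $\omega'$ within a small constant of $\omega$. By (5.1), $\|W\|\le C/N$ w.o.p., even after four observations are deleted. The Woodbury formula and (5.1) give
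$$M_{ij}=\mathbf 1_{i=j}\,\frac{h_i\operatorname{tr}W}{1+\omega_i'h_i\operatorname{tr}W}+O_\prec(N^{-1/2}).\tag{5.2}$$
Since $\sum\omega_i'M_{ii}=p$, we may replace $\operatorname{tr}W$ by the analytic solution $g(\omega')$ of $\sum\omega_i'h_ig/(1+\omega_i'h_ig)=p$ with $g(\omega)=g$.

At $\omega'=\omega$ we obtain, up to $O_\prec(N^{-1/2})$,
$$1-m_ie_i=(1-\ell_i)\{1+(z_0-d_i)g_i\},\qquad\mathbb E\tau_i=0,\qquad\sigma_ig_i(1-\ell_i)^2=\hat s_i .$$
Also $\|M\|\le1/\min\omega_i$. This proves (a) and the first half of (b).

Differentiate (5.2) once and twice in a bounded deterministic diagonal direction $E$, using Cauchy's formula. The off-diagonal entries of $MEM$ and $MEMEM$ are then $O_\prec(N^{-1/2})$. Replacing $m_i$ and $\sigma_i$ by their deterministic approximations proves (c). The diagonal of the first derivative gives
$$(\mathcal S\hat s)_i=\hat s_i\,\frac{\sum_j\hat s_j^2}{\sum_j\ell_j(1-\ell_j)}+O_\prec(N^{-1/2}).$$
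The ratio equals one, because $g_j\ell_{z_0}'(g_j)=\ell_j(1-\ell_j)-\hat s_j^2$. This completes (b).

For (d), let $W_0$ be computed without observations $1,\dots,4$. Put $\hat W=W_0/\|W_0\|_{\rm HS}$, so that $\|\hat W\|\prec N^{-1/2}$. Let $k_{ij}=(y_i^\top\hat Wy_j)^2-1$ and $\varrho=\|W\|_{\rm HS}^2/g^2$. For distinct $i,j\le4$, the Woodbury formula gives
$$\mathcal S_{ij}-\varrho\hat s_i\hat s_j=g^{-2}\|W_0\|_{\rm HS}^2\,\hat s_i\hat s_jk_{ij}+O_\prec(N^{-3/2}).$$
Let $\mathbb E_2$ denote integration over $y_2$. By (5.1) and duality, $Z=\mathbb E_2[(y_2y_2^\top-I)k_{23}]$ has $\|Z\|_{\rm HS}\prec1$. Hence
$$\mathbb E_2[k_{12}k_{23}]=y_1^\top\hat WZ\hat Wy_1+O_\prec(N^{-1/2})\prec N^{-1/2}.$$
It follows that $\mathbb E[k_{12}k_{23}k_{34}k_{41}\mid W_0]\prec N^{-1}$.

Now expand $\mathbb E\operatorname{tr}(\mathcal S-\varrho\hat s\hat s^\top)^4$ on the overwhelming event where the preceding bounds hold. Distinct indices contribute $O_\prec(N^{-1/2})$, and repeated indices contribute $O_\prec(N^{-1})$. So $\mathcal S$ is within $o(1)$ of a rank-one matrix, in probability. This proves (d). ∎

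## 6. Application to large-dimensional signal detection

Regard $x_1,\dots,x_N$ as fixed noise records. A signal is added to the randomly selected ones, so that we observe $x_i+d_iH\beta_i$. Here $H$ is a deterministic $p\times k$ mixing matrix with $k$ fixed. The $\beta_i$ are i.i.d. and independent of $d$, with a fixed centred law having identity covariance and all moments. Let $\theta_j^*$ be the roots of (1.1) for the observed data.

Assume that $N\|H^\top WH\|\le C$. Assume also that every column $h$ of $\sqrt N\operatorname{diag}(\sqrt{\sigma_i})X^\top WH$ satisfies $\|h\|_\infty+\|ADh\|_\infty\le\mu$, which is the analogue of (c) for the signal directions. Let $\alpha_1\ge\dots\ge\alpha_k$ be the eigenvalues of
$$q(1-z_0)\sum_{i=1}^N\frac{1-m_i\omega_i}{1-m_i(\omega_i+1-z_0)}\;H^\top WH .$$

**Theorem 6.1.** *Assume in addition (a)–(d), that $|\alpha_j-1|\ge c$ for all $j$, and that exactly $k_0$ of the $\alpha_j$ exceed one. Then, for some $\epsilon>0$, w.o.p.*
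$$\theta_j^*>\hat z+N^{-2/3+\epsilon}\qquad(j\le k_0).$$
*The sequence $\big((\theta_{k_0+j}^*-\hat z)/\delta_N\big)_{j\ge1}$ converges to the ordered $\mathrm{Airy}_1$ process in finite-dimensional distributions.*

**Remark 6.1.** For homogeneous noise with covariance $\Sigma$, use Section 5.1 and the approximation $NH^\top(XX^\top)^{-1}H\approx H^\top\Sigma^{-1}H/(1-p/N)$. With $y_1=p/T$ and $y_2=p/n$, the condition $\alpha_j>1$ becomes
$$\lambda_j(I+H^\top\Sigma^{-1}H)>\frac{1+\sqrt{y_1+y_2-y_1y_2}}{1-y_2}.$$
This is the critical value of Wang and Yao (2017). We do not treat the critical window $\alpha_j\to1$ or the exact positions of the outliers. Nor do we treat the estimation of $\hat z$ from heterogeneous records that contain signals.

*Proof.* Let $\mathsf B$ have rows $N^{-1/2}d_i\beta_i^\top$, and put
$$\mathsf U=(\sqrt NH,\ X\mathsf B),\qquad\mathsf C=\begin{pmatrix}\mathsf B^\top\mathsf B&I\\I&0\end{pmatrix}.$$
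For the observed data, the matrix in (1.1) is $R(z)^{-1}-(1-z)\mathsf U\mathsf C\mathsf U^\top$. We estimate $\mathsf U^\top R\mathsf U$ at $z_1$ and on $\hat z+\delta_N\mathbb D$, with $\Lambda=L^{15}N^{-1/3}$.

Put $\mathcal K=V(I-AV)^{-1}$, define $\check{\mathcal K}$ likewise, and write $\sigma=\operatorname{diag}(\sigma_i)$. The transformations of Proposition 2.2 give
$$R=W+WX\sigma^{1/2}\mathcal K\sigma^{1/2}X^\top W,\qquad\mathcal K=J^\top\Upsilon^{1/2}\check{\mathcal K}\Upsilon^{1/2}J-uDJ .$$
Take the vectors $\Upsilon^{1/2}Jh$ as the additional rows allowed in Section 3. Since $G_{xy}\prec\Lambda$,
$$N\|H^\top(R-W)H\|\prec\Lambda,\qquad\|X^\top RH\|\prec\Lambda .$$
By Proposition 2.2(iv), $X^\top RX$ differs entrywise by $O_\prec(\Lambda)$ from $\operatorname{diag}\{m_i/(1-m_ie_i(z_0))\}$.

The standard moment bounds for linear and quadratic forms in the independent $\beta_i$ now give $\mathsf B^\top\mathsf B=qI+O_\prec(\Lambda)$ and
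$$\mathsf U^\top R\mathsf U=\begin{pmatrix}NH^\top WH&0\\0&bI\end{pmatrix}+O_\prec(\Lambda),\qquad b=\frac qN\sum_i\frac{m_i}{1-m_i(\omega_i+1-z_0)} .$$
After diagonalising $H^\top WH$, the leading part of $(1-z)\mathsf C\mathsf U^\top R\mathsf U$ splits into $k$ blocks of size two. The $j$th block has nonpositive determinant, and its characteristic polynomial takes the value $1-\alpha_j$ at $1$. So exactly $k_0$ eigenvalues exceed one. Since $R(z_1)$ is positive definite, exactly $k_0$ of the roots $\theta_j^*$ exceed $z_1$, w.o.p.

On $\mathbb D$, the ratio of the determinants (1.1) with and without signals is $\prod_j(1-\alpha_j)+O_\prec(\Lambda)$. Its logarithmic derivative in $\zeta$ is therefore $\approx0$. Hence replacing $\theta_j$ by $\theta_j^*$ changes $\phi_N$ by $\approx0$, and Steps 3 and 4 of the proof of Theorem 4.1 apply. ∎

## Appendix A. Some lemmas

We use the notation of Section 3, including the meaning of $\prec$ fixed in its Step 1. The difference $z-\hat z$ is deterministic, of modulus at most $N^{-1/2}$. Thus $z$ moves with $\hat z$, by $O(1/N)$, when two labels are exchanged.

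The entries $\eta_k$ of $\eta=V^{ij}-V$ satisfy $|\eta_k|\le C\pi_k$, where $\pi_k=\mathbf 1_{k=i}+\mathbf 1_{k=j}+1/N$. If $\max|G_{xy}|\le N^{-1/4}$, the Neumann series gives
$$G_{xy}^{ij}-G_{xy}=G_x^\top\mathcal C\,G_y,\qquad\mathcal C=w\eta(I-wG\eta)^{-1},\qquad|\mathcal C_{kl}-w\eta_k\mathbf 1_{k=l}|\le C\pi_k\pi_l\max|G_{xy}|.\tag{A.1}$$

**Lemma A.1.** *Let $z=z_1$ and $U_x=(\sum_k\pi_kG_{xk}^2)^{1/2}$. On $\{\mathcal N_w\le C_0\}$,*
$$|\Delta G_{xy}|\le CU_xU_y,\qquad|\Delta\dot G_{xy}|\le Ct\Lambda(U_x+U_y).$$
*For every matrix $Z$, we have $\|Z\circ\Delta G\|\le C\Lambda^2\|Z\|$ and $\|Z\circ\Delta\dot G\|\le Ct\Lambda^2\|Z\|$. Moreover,*
$$|\Delta\mathcal N_w|\le CL^{1/4}\Lambda,\qquad\textstyle\sum'|\Delta\mathcal N_w|^2\le CL^{1/2}\max_{x,\,w'\le w}\|G_x(w')\|^2 .$$

*Proof.* By (3.4), both $|\mathcal C_{kl}|$ and $|\dot{\mathcal C}_{kl}|$ are at most $C(\pi_k\mathbf 1_{k=l}+\pi_k\pi_l)$. The first four bounds follow from (A.1), its derivative in $w$, and the inequality $\|Z\circ(b\tilde b^\top)\|\le\|b\|_\infty\|\tilde b\|_\infty\|Z\|$.

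By the mean value theorem,
$$|\Delta\mathcal N_w|\le C\sum_{w',x,y}\{|Z_{xy}(w')|+\Lambda\}^{2r_0-1}(U_x+U_y)(w').$$
The coefficients do not depend on $(i,j)$, and by Hölder's inequality their sum is at most $CL^{1/4}$. Since $U_x\le C\Lambda$ and $\sum'U_x^2=3\|G_x\|^2$, the last two bounds follow. ∎

Put $\operatorname{div}f=\frac12\sum'(\xi_i-\xi_j)\Delta f_i$. We have $\xi_i=N^{-1}\sum_j(\xi_i-\xi_j)$, and exchanges preserve the law of $d$. Therefore
$$\mathbb E\Big[\Big(\sum_i\xi_if_i-\operatorname{div}f\Big)F\Big]=\frac12\,\mathbb E{\sum}'(\xi_i-\xi_j)f_i^{ij}\Delta F.\tag{A.2}$$
Below, all functions are polynomially bounded on $\{\mathcal N_w\le C_0\}$, and all deterministic control parameters lie between $N^{-C}$ and $N^C$.

**Lemma A.2.** *Let $Q,f_1,\dots,f_N$ be complex scalars, or real symmetric matrices of size at most $N$.*

*(i) We have $\|Q\|\prec\mathsf X$ provided that*
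$$\Big\|Q-\sum_i\xi_if_i+\operatorname{div}f\Big\|+\max_{i,j}\|\Delta Q\|+{\sum}'\|f_i^{ij}\|\,|\Delta\mathcal N_w|\prec\mathsf X,\qquad{\sum}'\|f_i^{ij}\|\,\|\Delta Q\|\prec\mathsf X^2 .$$

*(ii) Let $\Lambda(w)\le\Lambda\le1$. Suppose $\|f_i\|\prec b_i$ and $\|\Delta f_i\|\prec\Lambda b_i$, for deterministic $b_i$ with $\sum b_i\prec\Theta$. If $\|Q-\sum\xi_if_i\|\prec\mathsf X$ and $\|\Delta Q\|\prec\mathsf Y$, then*
$$\|Q\|\prec\mathsf X+L\Lambda\Theta+(\Theta\mathsf Y)^{1/2}+\mathsf Y .$$
*In this statement $\xi_i$ may be replaced by $v_i$.*

*Proof.* Part (ii) follows from (i) and Lemma A.1. For (i), we treat complex scalars through their real and imaginary parts.

Fix $C_0$ and an integer $k$. Let $|\cdot|$ be the Schatten $2k$-norm, which exceeds the operator norm by a factor of at most $N^{1/(2k)}$. Put
$$\chi=\min\{1,(C_0+1-\mathcal N_w)_+\},\qquad F=\chi^{2k}Q^{2k-1}.$$
By Lemma A.1, $|\Delta\chi|\le N^{-1/4}$, and $F$ and $\Delta F$ vanish unless $\mathcal N_w\le C_0+2$. We may therefore set $Q=f_i=0$ where $\mathcal N_w>C_0+3$.

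Suppose $\|Q\|\prec\mathsf X_0$ is known, and put $\mathsf Z=N^{1/k}(\mathsf X+N^{-1/4}\mathsf X_0)$. Telescoping and Hölder's inequality give, w.o.p.,
$$|\operatorname{tr}(f\,\Delta F)|\le C|f|\big\{|\Delta\chi|(|\chi Q|+\mathsf Z)^{2k-1}+|\Delta Q|(|\chi Q|+\mathsf Z)^{2k-2}\big\}.$$
Taking the trace in (A.2), we obtain
$$\mathbb E|\chi Q|^{2k}=\mathbb E\operatorname{tr}(QF)\le C\,\mathsf Z\,\mathbb E(|\chi Q|+\mathsf Z)^{2k-1}.$$
Thus $\mathbb E|\chi Q|^{2k}\le C\mathsf Z^{2k}$. Since $k$ and $C_0$ are arbitrary, $\|Q\|\prec\mathsf X+N^{-1/4}\mathsf X_0$. Starting from $\mathsf X_0=N^C$, finitely many iterations prove (i). ∎

Now consider boundedly many matrices $G,\tilde G,\dots$ with the same $w$. Condition **(H)** requires that, for some $\Lambda\in[\Lambda(w),N^{-3/10}]$,
$$G_{xy}\prec\Lambda,\qquad\|A^\bullet\circ\Gamma_1\circ\dots\circ\Gamma_k\|\prec\varepsilon^2\Lambda^{k-1}\quad(k=1,2,3),$$
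where the $\Gamma_j$ are any of $\Gamma,\tilde\Gamma,\dots$.

A *polynomial* means a polynomial of bounded degree in the entries of these matrices, with deterministic coefficients. Its *size* $[f]$ is obtained by replacing the coefficients by their moduli and the entries by $\Lambda$. Let $\partial_l$ act on all entries by (3.1), and put
$$\nabla_i=\partial_i-\frac{s_i}{N\nu}\sum_l\nu_l\partial_l,\qquad\mathcal D_i=\nabla_i-\frac1N\sum_j\nabla_j .$$

**Lemma A.3.** *Assume (H), and let $Q,f_i$ be polynomials.*

*(i) Suppose $[Q]\prec\Theta$, $[f_i]\prec N^{-1/2}\Theta$ and $\sum|f_i|\prec\varepsilon^2\Theta/\Lambda$. If $Q=\sum_i(v_if_i-\mathcal D_if_i)+O_\prec(\mathsf X)$, then $Q\prec\mathsf X+\varepsilon\Theta$.*

*(ii) In the setting of Section 4, suppose $[f_i]\prec1$. If $\psi$ is a bounded function of $d$ with $\sum'|\Delta\psi|\le C\sqrt N$, then $\mathbb E[\psi\sum_i(\xi_if_i-\mathcal D_if_i)]\prec\sqrt N$.*

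*Proof.* The definition of $\hat z$ and Proposition 2.2(i) give
$$\eta_k=(\xi_j-\xi_i)\Big\{\mathbf 1_{k=i}-\mathbf 1_{k=j}-\frac{(s_i-s_j)\nu_k}{N\nu}\Big\}+O_\prec(u\pi_k).$$
By (A.1), every polynomial therefore satisfies
$$\Delta f=(\xi_i-\xi_j)(\nabla_i-\nabla_j)f+O_\prec\big(\Lambda(\Lambda+u)[f]\big).$$

Suppose $[f_i]\prec\Phi$. Put $c_{ij}=(\nabla_i-\nabla_j)f_i$ and
$$\hat f_i=\frac1N\sum_j\Big\{\Big(\frac\gamma2-\xi_j\Big)c_{ij}+\frac\gamma2c_{ji}\Big\}.$$
Then $\hat f_i\prec\Lambda\Phi$ and $\Delta\hat f_i\prec\Lambda^2\Phi$. We have $\frac12(\xi_i-\xi_j)^2=1+\frac\gamma2(\xi_i+\xi_j)-\xi_i\xi_j$ and $N\Lambda(\Lambda+u)\le2\varepsilon^2\sqrt N$. Hence
$$\sum_i(\xi_if_i-\mathcal D_if_i)=\sum_i\xi_i(f_i+\hat f_i)-\operatorname{div}(f+\hat f)+O_\prec(\varepsilon^2\sqrt N\Phi).$$
Part (ii) now follows from (A.2).

For (i), replacing $v_i$ by $\xi_i$ costs $O_\prec(\varepsilon^2\Theta)$. Apply Lemma A.2(i) to $f+\hat f$, using $\Delta Q\prec\Lambda\Theta$ and $\sum'|(f_i+\hat f_i)^{ij}|\prec\varepsilon^2\Theta/\Lambda$. ∎

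**Lemma A.4.** *Assume (H). Put $\mathcal S^\bullet=A\circ A^\bullet$, $\langle b\rangle=N^{-1}\sum b_is_i$ and $\mathcal E=\varepsilon N\Lambda+\sqrt N$. For deterministic $b$ with $\|b\|_\infty\prec1$,*
$$\sum_ib_iG_{ix}\tilde G_{iy}=\langle b\rangle\sum_is_iG_{ix}\tilde G_{iy}+O_\prec(\Lambda\mathcal E),\tag{A.5}$$
$$\sum_ib_iG_{ii}=\langle b\rangle N\bar g+O_\prec(\mathcal E),\qquad\sum_ib_iG_{i^\bullet i}=w^2\langle\mathcal S^\bullet b\rangle N\bar g+O_\prec(\mathcal E),\tag{A.6}$$
$$\sum_ib_iG_{i^\bullet i}\tilde G_{ii}=w^2\langle b\circ\mathcal S^\bullet s\rangle\Big\{N\bar g\tilde{\bar g}+\frac2N\sum_{i,l}s_is_lG_{il}\tilde G_{il}\Big\}+O_\prec(\Lambda\mathcal E).\tag{A.7}$$
*If $G$ is real and $\|G_x\|^2\prec t$, then*
$$\sum_iG_{ix}^4\prec t^2/N+\varepsilon N\Lambda^4.\tag{A.8}$$

*Proof.* Let $h_i$ be polynomials with $[h_i]\prec\Phi$, and put $\Theta=N\Lambda\Phi$. We use two choices of $f$. In both, $\mathcal D_l-\partial_l$ is a combination, with bounded coefficients, of two averaged derivations that do not depend on $l$.

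*First choice.* By (3.1), $\sum_ih_i\Gamma_{ix}=\sum_lv_lf_l$ with $f_l=wG_{lx}(Ah)_l$. Since $\|A\|\le C$, we have $\sum|f_l|\prec\Theta$. For the same reason, the derivatives falling on $G_{lx}$ and the averaged derivatives falling on $h$ contribute $O_\prec(\Lambda\Theta)$. Thus
$$\sum_l\mathcal D_lf_l=w\sum_{i,l}G_{lx}A_{li}\,\partial_lh_i+O_\prec(\varepsilon\Theta).\tag{A.3}$$

*Second choice.* By (2.1), $(\mathcal S^\bullet v)_i\prec N^{-1/2}$. Hence
$$\sum_ih_iG_{i^\bullet i}=\sum_lv_lf_l+O_\prec(\sqrt N\Phi),\qquad f=w(A^\bullet\circ\Gamma)h .$$
By (H), $\sum|f_l|\prec\varepsilon^2\Theta/\Lambda$, and the averaged derivatives falling on $h$ contribute $O_\prec(\varepsilon^2\Theta)$. Those falling on $\Gamma$ give averages over $k$ of terms $(h\circ G_k)^\top A^\bullet(b'\circ G_k)\prec\Lambda\Theta$, with $b'$ bounded. Using (H) once more, with $\mathbf g=(G_{ll})_l$,
$$\sum_l\mathcal D_lf_l=w^2h^\top\mathcal S^\bullet\mathbf g+w\sum_{i,l}A_{il}^\bullet\Gamma_{il}\,\partial_lh_i+O_\prec(\varepsilon\Theta).\tag{A.4}$$
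For both choices $[f_l]\prec N^{-1/2}\Theta$, so Lemma A.3(i) applies.

*Proof of (A.5) and (A.6).* Take $h_i=b_i\tilde G_{iy}$ in (A.3), replacing $A\circ\tilde G$ by $\mathcal S$ through (H). Take $h=b$ in (A.4). Lemma A.3(i) gives
$$\sum_i(b-w^2\mathcal Sb)_iG_{ix}\tilde G_{iy}\prec\Lambda\mathcal E,\qquad\sum_ib_iG_{i^\bullet i}-w^2b^\top\mathcal S^\bullet\mathbf g\prec\mathcal E.\tag{A.9}$$

Condition (d) survives the $O(u)$ perturbation in Proposition 2.2. Let $\varphi$ be the top eigenvector of $\mathcal S$, normalised like $s$. Since $\|r\|_\infty\le Cu$, its eigenvalue is $1+O(u)$ and $\|\varphi-s\|\le Cu\sqrt N$. As $\mathcal S_{ij}\prec1/N$, the eigenvalue equation improves this to $\|\varphi-s\|_\infty\prec u$.

Likewise, if $b\perp\varphi$, then $b=(I-w^2\mathcal S)b'$ with $\|b'\|\le C\|b\|$, and hence $\|b'\|_\infty\prec1$. Split $b$ into its components along and orthogonal to $\varphi$, and apply (A.9) to $b'$. This proves (A.5) and the first part of (A.6). The second part follows from the first and (A.9).

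*Proof of (A.7).* Take $h_i=b_i\tilde G_{ii}$ in (A.4). Expanding $\tilde G_{il}^2=(A_{il}+\tilde\Gamma_{il})^2$ and using (H) with $k=3$,
$$\sum_{i,l}b_iA_{il}^\bullet\Gamma_{il}\tilde G_{il}^2=2\sum_{i,l}b_i\mathcal S_{il}^\bullet G_{il}\tilde G_{il}+O_\prec(\Lambda\mathcal E).$$
By Lemma A.3(i), the left side of (A.7) equals
$$w^2\sum_{i,l}b_i\mathcal S_{il}^\bullet(\tilde G_{ii}G_{ll}+2G_{il}\tilde G_{il})+O_\prec(\Lambda\mathcal E).$$
Apply (A.5) and (A.6), first to the sum over $l$ with weights $N\mathcal S_{il}^\bullet$, and then to the sum over $i$. This gives (A.7).

*Proof of (A.8).* Take $h_i=\Gamma_{ix}^3$ in (A.3). The main term is
$$3w^2\sum_{i,l}G_{lx}^2(\mathcal S+A\circ\Gamma)_{li}\Gamma_{ix}^2\prec t^2/N+\varepsilon^2N\Lambda^4 .$$
Lemma A.3(i) then bounds $\sum_i\Gamma_{ix}^4$ by $t^2/N+\varepsilon N\Lambda^4$. Since $\sum_iA_{ix}^4\prec1/N$, (A.8) follows. ∎

## References

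Bao, Z. and Xu, X. (2022). Extreme eigenvalues of log-concave ensemble. arXiv:2212.11634.

Bloemendal, A., Erdős, L., Knowles, A., Yau, H.-T. and Yin, J. (2014). Isotropic local laws for sample covariance and generalized Wigner matrices. *Electron. J. Probab.* **19**.

Bourgade, P. and Huang, J. (2026). Loop equations characterize random matrix statistics. arXiv:2607.07617.

Bourgade, P., Mody, K. and Pain, M. (2022). Optimal local law and central limit theorem for β-ensembles. *Comm. Math. Phys.* **390**.

Chatterjee, S. (2007). Stein's method for concentration inequalities. *Probab. Theory Related Fields* **138**.

Chen, G. and Lyu, X. (2026). Tracy–Widom law for sample covariance matrices under quadratic form concentration. arXiv:2610.41416.

Ding, X. and Xie, J. (2023). Tracy–Widom distribution for the edge eigenvalues of elliptical model. arXiv:2304.07893.

Fan, Z. and Johnstone, I. M. (2022). Tracy–Widom at each edge of real covariance and MANOVA estimators. *Ann. Appl. Probab.* **32**.

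Haikin, M., Zamir, R. and Gavish, M. (2017). Random subsets of structured deterministic frames have MANOVA spectra. *Proc. Natl. Acad. Sci. USA* **114**.

Hájek, J. (1960). Limiting distributions in simple random sampling from a finite population. *Publ. Math. Inst. Hungar. Acad. Sci.* **5**.

Han, X., Pan, G. and Zhang, B. (2016). The Tracy–Widom law for the largest eigenvalue of F type matrices. *Ann. Statist.* **44**.

Huang, J., Landon, B. and Yau, H.-T. (2020). Transition from Tracy–Widom to Gaussian fluctuations of extremal eigenvalues of sparse Erdős–Rényi graphs. *Ann. Probab.* **48**.

Johnstone, I. M. (2008). Multivariate analysis and Jacobi ensembles: largest eigenvalue, Tracy–Widom limits and rates of convergence. *Ann. Statist.* **36**.

Kunisky, D. (2023). Generic MANOVA limit theorems for products of projections. arXiv:2301.09543.

Lee, J. O. and Schnelli, K. (2018). Local law and Tracy–Widom limit for sparse random matrices. *Probab. Theory Related Fields* **171**.

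Lehner, F. (1999). Computing norms of free operators with matrix coefficients. *Amer. J. Math.* **121**.

Mackey, L., Jordan, M. I., Chen, R. Y., Farrell, B. and Tropp, J. A. (2014). Matrix concentration inequalities via the method of exchangeable pairs. *Ann. Probab.* **42**.

Soven, P. (1967). Coherent-potential model of substitutional disordered alloys. *Phys. Rev.* **156**.

Wachter, K. W. (1980). The limiting empirical measure of multiple discriminant ratios. *Ann. Statist.* **8**.

Wang, Q. and Yao, J. (2017). Extreme eigenvalues of large-dimensional spiked Fisher matrices with application. *Ann. Statist.* **45**. arXiv:1504.05087.
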